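\documentclass[12pt]{amsart}
\usepackage[hmargin=0.8in,height=8.9in]{geometry}
\usepackage{amssymb,amsthm,times}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assump}{Assumption}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\diff}{{\rm d}}
\newcommand{\lev}{L\'{e}vy }
\newcommand{\vp}{v_{\rm per}}

\begin{document}
\title[The price of periodic review]{The price of periodic review for L\'evy demand processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study long-run average inventory control for a \lev demand process when every review of the stock is costly and the time of the next review can be chosen in the light of all past observations. The running cost is convex and each order carries a fixed cost. We prove that the best policy that reviews at equally spaced times and orders by an $(s,S)$ rule costs at most $10/3$ times the optimum, uniformly over demand processes and costs. The factor improves to $2$ without a fixed ordering cost, and to $1.7$ for nondecreasing demand. For nondecreasing demand, the worst-case factor converges to exactly $e/(e-1)$ as the ratio of the ordering cost to the review cost grows. Poissonian review admits no such guarantee.
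\\
\noindent \small{AMS 2020 Subject Classifications: 60G51, 93E20, 90B05}
\end{abstract}

\maketitle

\section{Introduction}

Inventory theory usually takes the times at which the stock is observed as given, and asks how much to order at these times. For convex running costs and a fixed ordering cost, the typical answer is an \emph{$(s,S)$-policy}, which becomes a \emph{barrier} policy when the fixed cost vanishes. See Scarf \cite{Scarf} for equally spaced reviews and \cite{BLS,Y} for continuous review.

P\'erez, Yamazaki and Bensoussan \cite{PYB} start from the observation that stock can be monitored only at intervals. They let the reviews form an independent Poisson process, partly as a tractable substitute for equally spaced reviews, and prove that a barrier policy is optimal for spectrally positive \lev demand. Noba and Yamazaki \cite{NY} extended this result to two-sided jumps.

These results leave open the question of when to review. If monitoring is limited because it is costly, then a manager who finds plenty of stock should wait a long time, and one who finds the stock near the reorder level should look again soon. A fixed schedule, whether Poissonian or equally spaced, gives up this freedom. In this paper, we ask how much can be lost in this way.

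Problems with controlled observation times have a long history in maintenance \cite{Luss}, stochastic control \cite{AF,HKZ,RT} and economics \cite{ALP}. They lead to quasi-variational inequalities that are rarely solvable explicitly. The inventory literature concentrates instead on the \emph{$(R,s,S)$-policy}, which applies an $(s,S)$ rule every $R$ units of time, and on its relatives; see \cite{FG,LS,VPRT} for the choice of the review times. The closest earlier result known to us is that of Rao \cite{Rao}. For continuous demand and linear costs, he bounds the loss from ordering at every periodic review, relative to continuous review, in a model with no separate review cost. We know of no earlier bound, uniform over demand processes and costs, that compares periodic review with adaptively timed review. In the terminology of \cite{DGV}, such a bound is an \emph{adaptivity gap}.

Let $c>0$ be the cost of a review and $K\geq0$ the fixed cost of an order. Let $v$ be the minimal long-run average cost over all adaptive policies, and $\vp$ the minimal cost over $(R,s,S)$-policies. For every convex running cost and every \lev demand process satisfying the growth and moment conditions of Section \ref{sec_model}, we prove (Theorem \ref{thm_general}) that
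\[
\vp\leq \tfrac{10}{3}\,v, \qquad\textrm{and}\qquad \vp\leq 2v \quad\textrm{if } K=0.
\]
The demand may have a Brownian part and jumps of both signs. When the demand is nondecreasing, let $\rho(\kappa)$ be the worst-case value of $\vp/v$ subject to $K/c=\kappa$. We prove (Theorems \ref{thm_sub} and \ref{thm_sharp}) that
\[
\rho(\kappa)\leq 1.7 \quad\textrm{for all }\kappa\geq 0, \qquad\textrm{and}\qquad \lim_{\kappa\to\infty}\rho(\kappa)=\frac{e}{e-1}=1.58\ldots
\]
The corresponding ratio for Poissonian review is unbounded (Remark \ref{rem_poisson}). We do not claim that $10/3$, $2$ or $1.7$ is best possible. Note also that our criterion is the average cost, whereas \cite{NY,PYB} use discounting.

The proofs never require the optimal adaptive policy. They proceed as follows.
\begin{enumerate}
\item We lay a grid of mesh $R$ over an arbitrary policy. At the start of a cell it is already known whether the cell contains a review, and a review can at best remove the backlog cost of that cell. This yields a verification lemma in which the backlog cost is truncated at $c/R$.
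\item We express the cost of an $(R,s,S)$-policy through ladder heights, and use the Wiener--Hopf factorization to construct a function satisfying the verification lemma. The period $R$ is then selected to balance the review cost against the other costs.
\item For nondecreasing demand, we bound the time that any policy can spend in review intervals longer than $R$, and integrate this bound over $R$. A family of examples with rare jumps shows that the resulting constant is asymptotically exact.
\end{enumerate}

Section \ref{sec_model} describes the model and Section \ref{sec_ver} contains the verification lemma. Periodic policies are analyzed in Section \ref{sec_per}. The general bound is proved in Section \ref{sec_select}, and nondecreasing demand is treated in Section \ref{sec_sub}. The extremal examples are constructed in the appendix. We write $x^+:=x\vee0$ and $x^-:=(-x)\vee 0$, and $C$ denotes a finite constant that may change from line to line.

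\section{Inventory models with adaptive review times}\label{sec_model}

Let $D=(D(t);t\geq0)$, with $D(0)=0$, be a \lev process with respect to a filtration $(\F(t);t\geq0)$. It models the aggregate demand, net of returns, for a single item. The filtration may be larger than that of $D$, so randomized decisions are allowed.

An admissible policy $\pi$ consists of review times and order quantities $(T(i),\nu(i);i\geq0)$. Here $0=T(0)<T(1)<\cdots$ are finite stopping times tending to infinity, $\nu(i)\geq0$, and
\begin{align}\label{adm}
\nu(i) \textrm{ and } T(i+1) \textrm{ are } \F(T(i))\textrm{-measurable}, \quad i\geq0.
\end{align}
Thus, at each review, the manager decides how much to order and when to review next. With initial level $x\in\R$, the inventory is
\[
U^\pi(t):=x-D(t)+\sum_{i\geq0}\nu(i)1_{\{T(i)\leq t\}},\quad t\geq0.
\]
Given a running cost $f$, a review cost $c>0$ and a fixed ordering cost $K\geq0$, we set
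\[
J^\pi(t):=\E\Big[\int_0^tf(U^\pi(s))\diff s+\sum_{i:\,T(i)<t}\big(c+K1_{\{\nu(i)>0\}}\big)\Big],\qquad v_\pi(x):=\liminf_{t\to\infty}\frac{J^\pi(t)}t.
\]
The optimal cost is $v:=\inf_{\pi,x}v_\pi(x)$. Taking the lower limit, and the infimum over $x$, only strengthens our upper bounds on $\vp/v$.

\subsection{Periodic review}
For $R>0$ and $s\leq S$, the $(R,s,S)$-policy has $T(i)=iR$ and orders up to $S$ whenever the observed level is strictly below $s$. Its average cost $v(R,s,S)$ is a limit and does not depend on $x$; see \eqref{cost_per}. We define $\lambda(R)\geq0$ and $\vp$ by
\begin{align}\label{def_lambda}
\frac cR+\lambda(R)=\inf_{s\leq S}v(R,s,S),\qquad \vp:=\inf_{R>0}\Big\{\frac cR+\lambda(R)\Big\}.
\end{align}
Thus $\lambda(R)$ is the best running and ordering cost for the period $R$, and $v\leq \vp$.

\subsection{Assumptions}
The following are in force throughout.
\begin{assump}\label{ass_f}
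The function $f:\R\to[0,\infty)$ is convex, $f(x)\to\infty$ as $|x|\to\infty$, and $f(x)\leq C(1+|x|^p)$ for some $p\geq1$.
\end{assump}
\begin{assump}\label{ass_D}
We have $\E|D(1)|^{p+2}<\infty$ and $\mu:=\E D(1)>0$.
\end{assump}

Fix a minimizer $x_*$ of $f$. We split $f=f_h+f_b$ into the holding and backlog costs
\[
f_h(x):=f(x\vee x_*),\qquad f_b(x):=f(x\wedge x_*)-f(x_*).
\]
Both are nonnegative and convex, $f_h$ is nondecreasing, and $f_b$ is nonincreasing.

\begin{remark}
A constant lead time $\ell$ is covered by the usual passage to the inventory position, which replaces $f$ by $\E f(\cdot-D(\ell))$. A nonnegative unit purchase cost is omitted because it can only reduce the ratio $\vp/v$. Indeed, periodic policies order at the average rate $\mu$, and no policy of finite cost orders at a lower rate.
\end{remark}

\section{Verification lemma}\label{sec_ver}

We begin with a sufficient condition for a number to be a lower bound on $v$. Fix $R>0$; the dependence of the following objects on $R$ is suppressed. Let $k:=K/R$ and
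\[
G(y):=\frac1R\int_0^R\E f(y-D(t))\diff t,\quad y\in\R.
\]
Define $G_h$ and $G_b$ in the same way from $f_h$ and $f_b$. These functions are convex and bounded by $C(1+|y|^p)$, and $G(y)\to\infty$ as $|y|\to\infty$. Moreover, $G_h$ is nondecreasing, while $G_b$ is nonincreasing with limits $\infty$ at $-\infty$ and $0$ at $\infty$. The \emph{truncated cost} is
\[
\widetilde G(y):=G_h(y)+\Big(G_b(y)\wedge\frac cR\Big).
\]
We also introduce the random walk $Z_n:=-D(nR)$, its steps $\xi_n:=Z_n-Z_{n-1}$, and
\[
Q\varphi(y):=\E\varphi(y+\xi_1),\qquad W:=\max_{n\geq0}Z_n.
\]
By the Kiefer--Wolfowitz theorem \cite[Section X.2]{Asm}, the maximum of a random walk with negative drift has a finite moment of order $p+1$ if its steps have one of order $p+2$. Hence $\E W^{p+1}<\infty$.

\begin{lemma}[Verification lemma]\label{lem_ver}
Let $w\in\R$. Suppose that a measurable function $u$, with $|u(y)|\leq C(1+(y^+)^{p+1})$, satisfies
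\begin{align}
u(y)-Qu(y)&\leq\widetilde G(y)-w,\quad y\in\R,\label{ver1}\\
u(y)-u(y')&\leq k,\quad y\leq y'.\label{ver2}
\end{align}
Then $v\geq w$.
\end{lemma}

\begin{proof}
Fix $\pi$ and $x$ with $v_\pi(x)<\infty$. Let $Y_n:=U^\pi(nR)$, and let $\eta_{n+1}\geq0$ be the amount ordered in the cell $(nR,(n+1)R]$. Then $Y_{n+1}=Y_n+\xi_{n+1}+\eta_{n+1}$.

(i) The event that this cell contains a review is
\[
E_n=\bigcup_{i\geq0}\{T(i)\leq nR<T(i+1)\leq(n+1)R\},
\]
which belongs to $\F(nR)$ by \eqref{adm}. Outside $E_n$ nothing is ordered, so the running cost of the cell has conditional mean $RG(Y_n)$ given $\F(nR)$. On $E_n$ the review cost is at least $c$. Since orders only raise the inventory and $f\geq f_h$, the running cost then has conditional mean at least $RG_h(Y_n)$. In both cases the two costs together have conditional mean at least $R\widetilde G(Y_n)$. Adding the ordering costs, we obtain
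\begin{align}\label{grid}
v_\pi(x)\geq\liminf_{n\to\infty}\frac1n\sum_{j<n}\E\big[\widetilde G(Y_j)+k1_{\{\eta_{j+1}>0\}}\big].
\end{align}

(ii) We next cap the inventory, so that no transversality condition is needed. Take $b$ so large that $\widetilde G$ is positive and nondecreasing on $[b,\infty)$. This is possible because $\widetilde G=G$ near $\infty$. Put
\[
\overline Y_n:=b+Z_n-\min_{j\leq n}Z_j,\qquad Y_n':=Y_n\wedge\overline Y_n,\qquad \eta'_{n+1}:=Y'_{n+1}-Y'_n-\xi_{n+1}.
\]
Both $Y_n-Z_n$ and $\overline Y_n-Z_n$ are nondecreasing, so $\eta'_{n+1}\geq0$. If $Y_n\leq b$ and $\eta_{n+1}=0$, then $Y'_{n+1}\leq Y_{n+1}=Y'_n+\xi_{n+1}$, and hence $\eta'_{n+1}=0$. Also $\widetilde G(Y'_n)\leq\widetilde G(Y_n)$, because $\overline Y_n\geq b$. Using $1_{\{Y_n>b\}}\leq\widetilde G(Y_n)/\widetilde G(b)$, we get
\begin{align}\label{cap}
\widetilde G(Y'_n)+k1_{\{\eta'_{n+1}>0\}}\leq\Big(1+\frac k{\widetilde G(b)}\Big)\big(\widetilde G(Y_n)+k1_{\{\eta_{n+1}>0\}}\big).
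\end{align}

(iii) The variable $\overline Y_n-b$ has the law of $\max_{j\leq n}Z_j\leq W$. Therefore $\E|u(Y'_n)|$ and $\E|u(Y'_n+\xi_{n+1})|$ are bounded in $n$. By \eqref{ver1} and then \eqref{ver2},
\[
w\leq\E\big[\widetilde G(Y'_n)+k1_{\{\eta'_{n+1}>0\}}\big]+\E u(Y'_{n+1})-\E u(Y'_n).
\]
Averaging over $n$ and using \eqref{grid} and \eqref{cap} gives $w\leq(1+k/\widetilde G(b))v_\pi(x)$. It remains to let $b\to\infty$.
\end{proof}

\section{Periodic replenishment policies}\label{sec_per}

We keep $R$ fixed, and derive the properties of $\lambda(R)$ that are used in the sequel.

\subsection{Ladder heights}
Let $\tau^-:=\inf\{n\geq1:Z_n<0\}$ and $\tau^+:=\inf\{n\geq1:Z_n\geq0\}$. Since $Z$ has negative drift, $m:=\E\tau^-<\infty$. Define
\[
A\varphi(y):=\E\big[\varphi(y+Z_{\tau^+})1_{\{\tau^+<\infty\}}\big],\qquad B\varphi(y):=\E\varphi(y+Z_{\tau^-}),\qquad\widehat\varphi(y):=\E\varphi(y+W).
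\]
We have $0\leq Z_{\tau^+}\leq W$ and $\E|Z_{\tau^-}|^{p+1}\leq m\E|\xi_1|^{p+1}$. Hence these operators preserve the class of measurable functions bounded by $C(1+|y|^{p+1})$. On this class, the Wiener--Hopf factorization, the duality lemma and the ladder representation of $W$ (see \cite[Sections VIII.2--3]{Asm} or \cite[Chapter XII]{Feller}) read
\begin{gather}
I-Q=(I-A)(I-B),\label{WH}\\
\E\sum_{n<\tau^-}\varphi(y+Z_n)=\sum_{j\geq0}A^j\varphi(y)=m\widehat\varphi(y).\label{duality}
\end{gather}

Let $\mathcal H$ be the set of measurable functions bounded by $C(1+|y|^p)$. For $\varphi\in\mathcal H$ vanishing near $-\infty$, define the potential
\[
\Gamma\varphi:=m\sum_{j\geq0}B^j\varphi.
\]
A renewal function grows at most linearly, so $|\Gamma\varphi(y)|\leq C(1+(y^+)^{p+1})$. The operator $\Gamma$ is linear and positive, commutes with translations, and maps nondecreasing functions to nondecreasing functions. By \eqref{WH},
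\begin{align}\label{poisson}
(I-Q)\Gamma\varphi=m(I-A)\varphi.
\end{align}
Finally, let
\[
g:=\widehat G,\qquad H(z):=\p(W\geq z),\quad z\in\R.
\]
The function $g\in\mathcal H$ is convex, and $g(y)\to\infty$ as $|y|\to\infty$. Part (ii) below is a form of the fact that geometric sums are ``new worse than used'' \cite{Brown}.

\begin{lemma}\label{lem_W}
(i) If $\varphi,\psi\in\mathcal H$ and $\psi$ is nonnegative and nonincreasing, then $m(I-A)(\widehat\varphi-\psi)\leq\varphi$.

(ii) For $y\in\R$ and $z\geq0$, we have $H(z)g(y+z)\leq g(y)$.
\end{lemma}
\begin{proof}
(i) By \eqref{duality}, $m(I-A)\widehat\varphi=\varphi$. Since $Z_{\tau^+}\geq0$, we also have $A\psi\leq\psi$.

(ii) On $\{W\geq z\}$ the walk enters $[z,\infty)$. By the strong Markov property at the entrance time, $W\geq z+W'$ on this event, where $W'$ has conditionally the law of $W$. As $G_h$ is nonnegative and nondecreasing, $\widehat G_h(y)\geq H(z)\widehat G_h(y+z)$. Adding $\widehat G_b(y)\geq\widehat G_b(y+z)\geq H(z)\widehat G_b(y+z)$ gives the claim.
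\end{proof}

\subsection{The computation of $v(R,s,S)$}
Under the $(R,s,S)$-policy, an order cycle starts at $S$ and ends at the first $n$ with $S+Z_n<s$. This is a descending ladder epoch. Splitting the cycle at the ladder epochs and using \eqref{duality}, we see that its mean length is $R\,\Gamma1_{[s,\infty)}(S)$ and its mean running cost is $R\,\Gamma(g1_{[s,\infty)})(S)$. The corresponding quantities before the first order are finite for the same reason. The renewal reward theorem gives
\begin{align}\label{cost_per}
v(R,s,S)=\frac cR+\frac{k+\Gamma(g1_{[s,\infty)})(S)}{\Gamma1_{[s,\infty)}(S)}.
\end{align}
A similar reduction of a model with returns to one without returns appears in \cite{FK}. The next lemma is a version of the familiar description of optimal $(s,S)$-policies by level sets; compare \cite{RS,ZF}.

\begin{lemma}\label{lem_gain}
For all $y\in\R$, we have $\Gamma\big[(\lambda(R)-g)^+\big](y)\leq k$.
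\end{lemma}
\begin{proof}
We may suppose that $\{g<\lambda(R)\}$ is nonempty, so that it is a bounded interval $(s,s')$. The left-hand side vanishes for $y\leq s$. For $y\in(s,s')$ it equals $\Gamma[(\lambda(R)-g)1_{[s,\infty)}](y)$, which is at most $k$ by \eqref{def_lambda} and \eqref{cost_per} with $S=y$. For $y\geq s'$, it is the mean of its value at the first ladder point below $s'$, by the strong Markov property.
\end{proof}

\section{Selection of $R$}\label{sec_select}

We now construct a function to which Lemma \ref{lem_ver} applies. It has the form $\Gamma q$, in the spirit of the Wiener--Hopf approach to optimal stopping \cite{Surya}. The difficulty is that $\widetilde G$ is not convex: at low inventory levels, the truncation can make it attractive to wait for returns. We account for this by an extra negative part of $q$, whose size is controlled by Lemma \ref{lem_W}(ii).

\begin{proposition}\label{prop_lower}
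For every $R>0$, the following hold.

(a) We have $v\geq\min\{3c/(4R),\ \lambda(R)/2\}$.

(b) If $K=0$, then $v\geq\min\{c/R,\ \lambda(R)\}$.
\end{proposition}

\begin{proof}
We may assume that the asserted lower bound is positive. After multiplying $f$, $c$ and $K$ by a constant, we may assume that it equals $1$. Put $\theta:=4/3$ in case (a) and $\theta:=1$ in case (b), so that $c/R\geq\theta$. Choose $a\in\R$ with $G_b(a)=\theta$. Then
\begin{align}\label{Gtilde}
\widetilde G\geq\theta\ \textrm{ on }(-\infty,a),\qquad\widetilde G=G\ \textrm{ on }[a,\infty).
\end{align}
Let $y_*$ minimize $g$, and put $\gamma:=g(y_*)\wedge1\in[0,1]$. In case (b), Lemma \ref{lem_gain} with $k=0$ gives $g\geq\lambda(R)\geq1$, so that $\gamma=1$.

(i) \emph{Construction of $q$.} Let $s_0$ be the left endpoint of the interval $\{g<1\}$ if $\gamma<1$, and let $s_0:=y_*$ otherwise. Put $q_1:=(g-1)1_{[s_0,\infty)}$. The function $(g-1)1_{(-\infty,s_0)}$ is nonnegative and nonincreasing, so Lemma \ref{lem_W}(i) gives
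\begin{align}\label{q1}
m(I-A)q_1\leq G-1.
\end{align}
Next, let $\varphi:=\theta-1-(\theta-\gamma)1_{[a,\infty)}$. The function
\[
\widehat\varphi(y)=\theta-1-(\theta-\gamma)H(a-y)
\]
is nonincreasing and equals $\gamma-1$ on $[a,\infty)$. Put $q_2:=\widehat\varphi\wedge0=\widehat\varphi-(\widehat\varphi)^+$. Again by Lemma \ref{lem_W}(i),
\begin{align}\label{q2}
m(I-A)q_2\leq\varphi\leq\theta-1.
\end{align}
The function $q_2$ vanishes near $-\infty$, because $\widehat\varphi(-\infty)=1/3$ in case (a) and $\varphi=0$ in case (b). Define
\[
q:=q_21_{(-\infty,a)}+q_11_{[a,\infty)},\qquad u:=\Gamma q.
\]

(ii) \emph{Proof of \eqref{ver1} with $w=1$.} The value $Aq(y)$ depends only on the restriction of $q$ to $[y,\infty)$. Hence, for $y\geq a$, \eqref{q1} gives $m(I-A)q(y)\leq G(y)-1$. On $[a,\infty)$ we have $q_1\geq\gamma-1=q_2$, so $q\geq q_2$ on $\R$. For $y<a$ we have $q(y)=q_2(y)$, and therefore
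\[
m(I-A)q(y)\leq m(I-A)q_2(y)\leq\theta-1
\]
by \eqref{q2}. Now \eqref{ver1} follows from \eqref{poisson} and \eqref{Gtilde}.

(iii) \emph{Proof of \eqref{ver2}.} By the convexity of $g$, the function $q^+=(g-1)^+1_{[a\vee s_0,\infty)}$ is nondecreasing, and so is $\Gamma[q^+]$. Thus $u(y)-u(y')\leq\Gamma[q^-](y')$ for $y\leq y'$, and it suffices to show
\begin{align}\label{goal}
\Gamma[q^-]\leq k.
\end{align}
If $\gamma=1$, then $q^-=0$. Suppose therefore that $\gamma<1$. We are then in case (a), with $\gamma=\min g$, and Lemma \ref{lem_gain} together with $\lambda(R)\geq2$ gives
\begin{align}\label{gain2}
\Gamma\big[(2-g)^+\big]\leq k.
\end{align}
We have $q^-\leq(1-g)^++\zeta$, where $\zeta:=-q_21_{(-\infty,a)}$. Because $g\geq\gamma$, we have $(1-g)^+\leq\frac{1-\gamma}{2-\gamma}(2-g)^+$. Hence
\begin{align}\label{part1}
\Gamma\big[(1-g)^+\big]\leq\frac{1-\gamma}{2-\gamma}\,k.
\end{align}

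To treat $\zeta$, let $h_0:=(\theta-1)/(\theta-\gamma)=1/(4-3\gamma)$. Since $H$ is left-continuous and nonincreasing, with $H(0)=1$ and $H(\infty)=0$, the set $\{z\geq0:H(z)\geq h\}$ is a compact interval $[0,z_h]$ for each $h\in[h_0,1]$. Therefore
\[
\zeta(y)=(\theta-\gamma)\big(H(a-y)-h_0\big)^+1_{\{y<a\}}\leq(\theta-\gamma)\int_{h_0}^11_{[a-z_h,a]}(y)\diff h.
\]
By Lemma \ref{lem_W}(ii), $g\leq\gamma/h$ on $[y_*,y_*+z_h]$, and $\gamma/h\leq\gamma(4-3\gamma)\leq4/3$. It follows from \eqref{gain2} that $\Gamma1_{[y_*,y_*+z_h]}\leq k/(2-\gamma/h)$ on $\R$. By translation invariance, the same bound holds for $\Gamma1_{[a-z_h,a]}$.

The map $h\mapsto1/(2-\gamma/h)$ is convex on $[h_0,1]$, and $(\theta-\gamma)(1-h_0)=1-\gamma$. The trapezoidal bound thus yields
\begin{align}\label{part2}
\Gamma\zeta\leq\frac{1-\gamma}2\Big(\frac1{2-\gamma}+\frac1{2-4\gamma+3\gamma^2}\Big)k.
\end{align}
The coefficients of $k$ in \eqref{part1} and \eqref{part2} have sum at most $1$ if and only if
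\[
(1+\gamma)(2-4\gamma+3\gamma^2)-(1-\gamma)(2-\gamma)\geq0.
\]
The left-hand side equals $\gamma(1-2\gamma+3\gamma^2)$, which is nonnegative. This proves \eqref{goal}, and Lemma \ref{lem_ver} gives $v\geq1$.
\end{proof}

Our first main result follows by choosing $R$ so that the review cost is comparable to $v$.

\begin{theorem}\label{thm_general}
Under Assumptions \ref{ass_f} and \ref{ass_D}, we have $\vp\leq\frac{10}3v$ for all $c>0$ and $K\geq0$. If $K=0$, then $\vp\leq2v$.
\end{theorem}
\begin{proof}
Note that $v<\infty$ by \eqref{cost_per}. Take $w>v$ and $R:=3c/(4w)$. Proposition \ref{prop_lower}(a) forces $\lambda(R)\leq2v$, so
\[
\vp\leq c/R+\lambda(R)\leq4w/3+2v.
\]
If $K=0$, take $R:=c/w$ instead. Part (b) then gives $\lambda(R)\leq v$ and $\vp\leq w+v$. In both cases, let $w\downarrow v$.
\end{proof}

\begin{remark}
A suitable period can be recognized from the periodic model alone. By Proposition \ref{prop_lower}, any $R$ with $c/R=\frac23\lambda(R)$ attains the factor $10/3$. If $K=0$, any $R$ with $c/R=\lambda(R)$ attains the factor $2$.
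\end{remark}

\section{The sharp constant for nondecreasing demand}\label{sec_sub}

In this section $D$ is a subordinator, that is, there are no returns. Then $W=0$ and $g=G$. By \eqref{duality}, $\Gamma\varphi(y)=\sum_{n\geq0}\E\varphi(y-D(nR))$. Apply Lemma \ref{lem_gain} at the point $y-D(r)$, take expectations, and integrate over $r\in[0,R)$. This gives
\begin{align}\label{gain_cont}
\int_0^\infty\E\big[\big(\lambda(R)-G(y-D(r))\big)^+\big]\diff r\leq K,\quad y\in\R,\ R>0.
\end{align}

Fix a policy $\pi$, an initial level, and a horizon $t$ with $J^\pi(t)<\infty$. Write $U=U^\pi$ and $\Delta_i:=T(i+1)\wedge t-T(i)\wedge t$. Each $\Delta_i$ is $\F(T(i))$-measurable, and $\sum_i\Delta_i=t$. The order times in $(0,t)$ divide $[0,t)$ into left-closed intervals, which we call \emph{cycles}. Let $M$ be the expected number of cycles, let $N$ be the expected number of reviews in $[0,t)$, and let $F:=\E\int_0^tf(U(s))\diff s$. Then
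\begin{align}\label{total}
F+cN+KM\leq J^\pi(t)+K.
\end{align}
The key estimate concerns the expected time spent in long review intervals,
\[
L(R):=\E\sum_{i\geq0}\Delta_i1_{\{\Delta_i\geq R\}}.
\]

\begin{lemma}\label{lem_long}
For every $R>0$, we have $\lambda(R)\big(L(R)-RM\big)\leq F+KM$.
\end{lemma}
\begin{proof}
Applying \eqref{gain_cont} and the strong Markov property at the start of each cycle, we get
\begin{align}\label{gain_cycles}
\E\int_0^t\big(\lambda(R)-G(U(s))\big)^+\diff s\leq KM.
\end{align}
We shift each long review interval backwards by $R$. For $i$ with $\Delta_i\geq R$, let $\sigma_i$ be the start of the cycle containing $T(i)$, and put
\[
I_i:=\big[T(i)-R,\ T(i)+\Delta_i-R\big)\cap[\sigma_i,\infty).
\]
These are disjoint subsets of $[0,t)$; denote their union by $\mathcal I$. The intersections with $[\sigma_i,\infty)$ remove a total length of at most $R$ per cycle. Hence the Lebesgue measure of $\mathcal I$ satisfies $\E|\mathcal I|\geq L(R)-RM$. In view of \eqref{gain_cycles}, it is enough to prove
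\begin{align}\label{cost_blocks}
\E\int_{\mathcal I}G(U(s))\diff s\leq F.
\end{align}

For the holding cost, $D\geq0$ gives $G_h\leq f_h$, and so $\int_{\mathcal I}G_h(U(s))\diff s\leq\int_0^tf_h(U(s))\diff s$.

For the backlog cost, recall that $G_b$ is nonincreasing and that $U$ is nonincreasing on each cycle. Thus
\[
\int_{I_i}G_b(U(s))\diff s\leq RG_b(U(T(i)))+\int_0^{\Delta_i-R}G_b(U(T(i)+r))\diff r.
\]
Condition on $\F(T(i))$, which fixes $\Delta_i$ and $y:=U(T(i))$. The function $\beta(r):=\E f_b(y-D(r))$ is nondecreasing, so
\[
\E G_b(y-D(r))=\frac1R\int_r^{r+R}\beta(r')\diff r'\leq\beta(r+R).
\]
The conditional mean of $\int_{I_i}G_b(U(s))\diff s$ is therefore at most
\[
\int_0^R\beta(r)\diff r+\int_0^{\Delta_i-R}\beta(r+R)\diff r=\int_0^{\Delta_i}\beta(r)\diff r.
\]
This is the conditional mean of the backlog cost that $\pi$ incurs on $[T(i),T(i)+\Delta_i)$. Summing over $i$ proves \eqref{cost_blocks}.
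\end{proof}

We now integrate this estimate over $R$. Averaging over a threshold in this way is familiar from competitive analysis \cite{KMMO}, where it produces the same constant $e/(e-1)$.

\begin{theorem}\label{thm_sub}
Suppose that $D$ is a subordinator, and let $\kappa:=K/c$. If $\kappa=0$, then $\vp=v$. If $\kappa>0$, then
\[
\vp\leq\min\Big\{1+\kappa,\ \frac{17}{10},\ \frac e{e-(1+\kappa)^{1/\kappa}}\Big\}\,v.
\]
\end{theorem}
\begin{proof}
Write $P:=\vp$, which we may assume to be positive, and let $z_0:=1/(1+\kappa)=c/(K+c)$.

(i) By \eqref{cost_per} with $s=S=y$, we have $v(R,y,y)\leq c/R+k+G(y)$. Hence
\[
PR\leq K+c+\int_0^R\E f(y-D(r))\diff r,\quad R>0,\ y\in\R.
\]
Take $R=\Delta_i$ and $y=U(T(i))$. Then $(z_0P\Delta_i-c)^+$ is at most $z_0$ times the conditional mean of the running cost on $[T(i),T(i)+\Delta_i)$. Therefore
\begin{align}\label{very_long}
\E\sum_i(z_0P\Delta_i-c)^+\leq z_0F.
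\end{align}
In particular, $z_0Pt\leq F+cN\leq J^\pi(t)$. This proves $P\leq(1+\kappa)v$ and settles the case $\kappa=0$.

(ii) Let $\kappa>0$. We claim that $v\geq\alpha P$ for every $\alpha\in[z_0,1-e^{-1}]$ such that
\begin{align}\label{cond_alpha}
\log\big(\alpha(1+\kappa)\big)-\kappa\log(1+1/\kappa)\leq\kappa\big(1+\log(1-\alpha)\big).
\end{align}
For $z\in(0,1)$, put $R_z:=c/(zP)$. By \eqref{def_lambda}, $\lambda(R_z)\geq(1-z)P$, and so Lemma \ref{lem_long} gives
\begin{align}\label{PL}
PL(R_z)\leq\frac{F+KM}{1-z}+\frac{cM}z.
\end{align}
For any $\Delta\geq0$,
\[
(\alpha P\Delta-c)^+=(z_0P\Delta-c)^++\int_{z_0}^\alpha P\Delta1_{\{\Delta\geq R_z\}}\diff z.
\]
We sum this identity over the review intervals and use \eqref{very_long} and \eqref{PL}. With $\omega:=\log\frac{1-z_0}{1-\alpha}$, the result is
\[
\alpha Pt-cN\leq(z_0+\omega)F+\big(\kappa\omega+\log(\alpha/z_0)\big)cM.
\]
Since $z_0+\log(1-z_0)\leq0$, we have $z_0+\omega\leq-\log(1-\alpha)\leq1$. Condition \eqref{cond_alpha} says precisely that $\kappa\omega+\log(\alpha/z_0)\leq\kappa$. By \eqref{total}, $\alpha Pt\leq J^\pi(t)+K$. Dividing by $t$ and letting $t\to\infty$ proves the claim.

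(iii) Take $\alpha:=1-e^{-1}(1+\kappa)^{1/\kappa}\in(0,1-e^{-1})$. If $\alpha<z_0$, then $v\geq\alpha P$ by (i). Otherwise (ii) applies, because the right-hand side of \eqref{cond_alpha} equals $\log(1+\kappa)$.

(iv) Finally, take $\alpha:=10/17$. By (i), we may assume $\kappa\geq0.7$, so that $\alpha\geq z_0$. The right-hand side of \eqref{cond_alpha} exceeds $\kappa/9$, and $\kappa\log(1+1/\kappa)$ is increasing in $\kappa$. For $0.7\leq\kappa\leq2$, the left-hand side is at most $\log(30/17)-0.7\log(17/7)<0$. For $\kappa\geq2$, the inequality $\log(1+\kappa)\leq\log9+(\kappa-8)/9$ bounds it by
\[
\log(90/17)-8/9-2\log(3/2)+\kappa/9<\kappa/9.
\]
Thus \eqref{cond_alpha} holds, and the proof is complete.
\end{proof}

\begin{remark}
Suppose that $K>0$ and that the manager may also schedule orders between reviews, without observing the stock. Adding a review to each such order multiplies the cost by at most $1+c/K$. Hence Theorems \ref{thm_general} and \ref{thm_sub} hold against this larger class with the extra factor $1+c/K$. In particular, the limit $e/(e-1)$ is unchanged.
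\end{remark}

\begin{remark}
Theorem \ref{thm_sub} also holds for inspection and replacement under subordinator wear, and there convexity is not needed. In that model the level starts at $0$, each order resets it to $0$, and $f\geq0$ is nonincreasing on $(-\infty,0]$, unbounded and of polynomial growth. A periodic policy replaces when the observed level leaves a given interval with right endpoint $0$. The set $\{G<\lambda(R)\}$ is empty or such an interval. Hence Lemma \ref{lem_gain} holds at $y=0$, and by monotonicity at every $y\leq0$. The remaining steps apply with $f_h=0$ and $f_b=f$, using $G(0)\leq G(y)$ in step (i).
\end{remark}

\subsection{Examples}
The last bound in Theorem \ref{thm_sub} tends to $e/(e-1)$ as $\kappa\to\infty$. The following result, proved in Appendix \ref{app_sharp}, shows that this limit cannot be lowered.

\begin{theorem}\label{thm_sharp}
Let $\rho_0<e/(e-1)$. Whenever $K/c$ is sufficiently large, there exist a subordinator $D$ with finitely many jump sizes and a piecewise linear $f$, satisfying Assumptions \ref{ass_f} and \ref{ass_D}, such that $\vp>\rho_0v$. Consequently,
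\[
\lim_{\kappa\to\infty}\rho(\kappa)=\frac e{e-1},
\]
where $\rho(\kappa)$ is the supremum of $\vp/v$ over all models with nondecreasing demand and $K/c=\kappa$.
\end{theorem}

\begin{remark}\label{rem_poisson}
Equal spacing cannot be replaced by Poissonian spacing in our theorems. Let $D(t)=t$, $K=0$ and $f(x)=x^++\beta x^-$ with $\beta>0$. Ordering up to $R$ every $R$ units of time costs $c/R+R/2$, so $\vp\leq\sqrt{2c}$ for every $\beta$. Now review at the arrival times of a Poisson process of rate $r$ and order up to a barrier $b$, as in \cite{NY,PYB}. With $\mathbf e_r$ exponential of rate $r$, the average cost is
\[
cr+\E f(b-\mathbf e_r)\geq cr+\frac{\log(1+\beta)}r\geq2\sqrt{c\log(1+\beta)},
\]
since the minimum over $b$ is attained at $b=r^{-1}\log(1+\beta)$. Even with the best $r$ and $b$, the ratio to $v$ is at least $\sqrt{2\log(1+\beta)}$, which is unbounded in $\beta$.
\end{remark}

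\appendix

\section{Proof of Theorem \ref{thm_sharp}}\label{app_sharp}

The demand is a unit drift plus rare jumps of several types. A shortage occurs, essentially, only when many jumps of one type fall in a single review interval. Each type thereby imposes a maximal review interval below a certain inventory level. An adaptive policy meets these constraints one at a time, whereas a periodic policy must obey the strictest one throughout its cycle. The notation introduced below is local to this appendix.

\subsection{Construction}
Fix an integer $M\geq3$, a number $\delta\in(0,1/2)$, and any $c\in(0,\delta/M)$. Let $K:=1+3\delta$. Multiplying all costs by a constant does not change $\vp/v$, so this covers all sufficiently large ratios $K/c$. For $1\leq j\leq M$, put
\[
d_j:=\frac M{M-j+1},\qquad t_j:=\frac{cM}j.
\]
Thus $1=d_1<\dots<d_M=M$ and $t_1>\dots>t_M=c$. Choose distinct primes $n_1,\dots,n_M$ so large that
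\begin{align}\label{primes}
\delta^2(1+\delta/2)^{n_j}\geq4M,\qquad M^2(1-\delta)^{n_j}\leq\delta.
\end{align}
Let $n:=n_1\cdots n_M$ and $L:=(M+1)n$. For $\varepsilon\in(0,1/2)$, define
\[
f(x):=\varepsilon^{-1}\big(x^++(x+L)^-\big),\qquad D(t):=t+\sum_{j=1}^M\frac{L-d_j}{n_j}N_j(t),
\]
where the $N_j$ are independent Poisson processes with rates
\[
a_j\varepsilon^{1/n_j},\qquad a_j:=\frac{(n_j!)^{1/n_j}}{(1-\delta)t_j}.
\]
We let $\varepsilon\downarrow0$ with all other parameters fixed. The total jump rate $\Lambda$ then tends to $0$.

Suppose that a time $r$ has elapsed since the last review, and that the level would be $-z$ if no jump had occurred since then. The expected backlog cost rate is
\[
\beta_\varepsilon(z,r):=\varepsilon^{-1}\E\big[(z+D(r)-r-L)^+\big].
\]

\begin{lemma}\label{lem_limit}
Uniformly for $z\in[0,M+1]$ and $r$ in bounded sets,
\[
\lim_{\varepsilon\downarrow0}\beta_\varepsilon(z,r)=\beta_0(z,r):=\sum_{j=1}^M\Big(\frac r{(1-\delta)t_j}\Big)^{n_j}(z-d_j)^+.
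\]
\end{lemma}
\begin{proof}
For a vector $\mathbf i=(i_1,\dots,i_M)$ of jump counts, let $w(\mathbf i):=\sum_ji_j/n_j$, which is a multiple of $1/n$. Then
\[
\beta_\varepsilon(z,r)=e^{-\Lambda r}\sum_{\mathbf i}\varepsilon^{w(\mathbf i)-1}\Big(z-L+\sum_j\frac{i_j}{n_j}(L-d_j)\Big)^+\prod_j\frac{(a_jr)^{i_j}}{i_j!}.
\]
The terms with $w(\mathbf i)<1$ vanish, because $z-L+(1-1/n)L\leq0$. The terms with $w(\mathbf i)>1$ have sum $O(\varepsilon^{1/n})$, uniformly on the stated sets. If $w(\mathbf i)=1$, then multiplying by $n$ shows that each prime $n_j$ divides $i_j$. Hence $i_j=n_j$ for one index $j$, and all other counts are zero. These $M$ terms give $e^{-\Lambda r}\beta_0(z,r)$.
\end{proof}

\subsection{Periodic policies}
We show that $\vp\geq1$ for small $\varepsilon$. If $R\leq c$, the review cost alone is at least $1$. Let $R>c$, and let $j$ be the smallest index with $t_j\leq R$. Then $c/R\geq(j-1)/M$, so
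\begin{align}\label{profile}
(1-c/R)d_j\leq1.
\end{align}
We claim that, for all $\varepsilon$ below a threshold independent of $R$ and $y$,
\begin{align}\label{cheap}
G(y)<1\quad\Longrightarrow\quad R-d_j-2\delta\leq y\leq\delta.
\end{align}

First suppose $R\geq2(L+2)$. Since $\mu\geq1$, the point $y-\mu r$ lies outside $[-L-1,1]$ for at least half of the times $r\in[0,R]$. Jensen's inequality gives $G(y)\geq1/(2\varepsilon)>1$ for every $y$. We may thus assume $c<R<2(L+2)$.

Suppose $y>\delta$. Restricting to times $r\leq c<\delta/2$ and to paths without jumps, we get $G(y)\geq e^{-\Lambda c}c\delta/(2\varepsilon R)$. This exceeds $1$ for small $\varepsilon$.

Suppose $y<R-d_j-2\delta$. For $r\in[R-\delta c/2,R]$, we have $r-y\geq d_j+\delta$, and therefore $\E f(y-D(r))\geq\beta_\varepsilon(d_j+\delta,r)$. Also $r\geq(1-\delta/2)R\geq(1-\delta)(1+\delta/2)R$. Since $R/t_j\geq1$ and $t_j\leq cM$,
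\[
\beta_0(d_j+\delta,r)\geq\delta(1+\delta/2)^{n_j}(R/t_j)^{n_j}\geq\delta(1+\delta/2)^{n_j}\frac R{cM}.
\]
Integrating over these $r$ and using Lemma \ref{lem_limit} and \eqref{primes}, we obtain
\[
G(y)\geq\frac{\delta^2(1+\delta/2)^{n_j}}{2M}-o(1)\geq2-o(1),
\]
uniformly in $R$ and $y$. This proves \eqref{cheap}.

Consider one order cycle of an $(R,s,S)$-policy, and let $Y_0,Y_1,\dots$ be the levels at the starts of its periods. They decrease by at least $R$ at each step. By \eqref{cheap}, at most $(d_j+3\delta)/R$ of them satisfy $G(Y_i)<1$. Hence, by \eqref{profile},
\[
\sum_i\big(R-c-RG(Y_i)\big)\leq(1-c/R)(d_j+3\delta)\leq K.
\]
Taking expectations shows that the mean cost of a cycle is at least its mean length. Thus $\vp\geq1$.

\subsection{An adaptive policy}
Let $\ell:=\lceil M/e\rceil$ and $j_*:=M+1-\ell$, so that $d_{j_*}=M/\ell$. Start at level $0$ and make the next review at time $d_1$. For each $j<j_*$, divide $[d_j,d_{j+1}]$ into the smallest number of equal review intervals of length at most $(1-2\delta)t_j$. At each review, order the total size of the jumps since the previous review, if there were any. At time $d_{j_*}$, order up to $0$ and repeat.

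The level never exceeds $0$. At time $t$ in the cycle, the expected running cost rate is $\beta_\varepsilon(t,r)$, where $r$ is the time since the last review. For $t\leq d_1$, we have $\beta_0(t,r)=0$. For $t\in(d_j,d_{j+1}]$, only the indices $i\leq j$ contribute to $\beta_0$, and $r\leq(1-2\delta)t_i$ for each of them. Since $1-2\delta\leq(1-\delta)^2$, \eqref{primes} gives
\[
\beta_0(t,r)\leq M\sum_{i\leq j}(1-\delta)^{n_i}\leq\delta.
\]
The expected number of orders in a cycle is at most $1+\Lambda d_{j_*}$, which tends to $1$. Because $c/t_j=j/M$ and $cM<\delta$, the review cost of a cycle is at most $\delta+\Sigma/(1-2\delta)$, where
\[
\Sigma:=\sum_{j<j_*}\frac jM(d_{j+1}-d_j)=d_{j_*}-1-\sum_{i=\ell+1}^M\frac1i.
\]
The last equality uses $j/M=1-1/d_{j+1}$ and $1-d_j/d_{j+1}=1/(M-j+1)$. It follows that
\[
\limsup_{\varepsilon\downarrow0}v\leq\delta+\frac{1+4\delta+\Sigma/(1-2\delta)}{d_{j_*}}.
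\]
The right-hand side does not depend on $c$. As $\delta\downarrow0$, it tends to
\[
1-\frac\ell M\sum_{i=\ell+1}^M\frac1i,
\]
which converges to $1-e^{-1}$ as $M\to\infty$. Choose $M$ large and then $\delta$ small. Since $\vp\geq1$, we obtain $\vp>\rho_0v$ for every $c<\delta/M$ and all sufficiently small $\varepsilon$. Together with Theorem \ref{thm_sub}, this proves Theorem \ref{thm_sharp}. \qed

\begin{thebibliography}{99}

\bibitem{ALP} F. Alvarez, F. Lippi and L. Paciello, Optimal price setting with observation and menu costs. \emph{Quart. J. Econ.} 126 (2011), 1909--1960.

\bibitem{AF} R. F. Anderson and A. Friedman, Optimal inspections in a stochastic control problem with costly observations, II. \emph{Math. Oper. Res.} 3 (1978), 67--81.

\bibitem{Asm} S. Asmussen, \emph{Applied Probability and Queues}, 2nd ed. Springer, 2003.

\bibitem{BLS} A. Bensoussan, R. H. Liu and S. P. Sethi, Optimality of an $(s,S)$ policy with compound Poisson and diffusion demands: a quasi-variational inequalities approach. \emph{SIAM J. Control Optim.} 44 (2005), 1650--1676.

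\bibitem{Brown} M. Brown, Error bounds for exponential approximations of geometric convolutions. \emph{Ann. Probab.} 18 (1990), 1388--1402.

\bibitem{DGV} B. C. Dean, M. X. Goemans and J. Vondr\'ak, Approximating the stochastic knapsack problem: the benefit of adaptivity. \emph{Math. Oper. Res.} 33 (2008), 945--964.

\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, 1971.

\bibitem{FK} M. Fleischmann and R. Kuik, On optimal inventory control with independent stochastic item returns. \emph{European J. Oper. Res.} 151 (2003), 25--37.

\bibitem{FG} J. Flynn and S. Garstka, The optimal review period in a dynamic inventory model. \emph{Oper. Res.} 45 (1997), 736--750.

\bibitem{HKZ} Y. Huang, V. Kavitha and Q. Zhu, Continuous-time Markov decision processes with controlled observations. arXiv:1907.06128.

\bibitem{KMMO} A. R. Karlin, M. S. Manasse, L. A. McGeoch and S. Owicki, Competitive randomized algorithms for nonuniform problems. \emph{Algorithmica} 11 (1994), 542--571.

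\bibitem{LS} F. Liu and J.-S. Song, Good and bad news about the $(S,T)$ policy. \emph{Manuf. Serv. Oper. Manag.} 14 (2012), 42--49.

\bibitem{Luss} H. Luss, Maintenance policies when deterioration can be observed by inspections. \emph{Oper. Res.} 24 (1976), 359--366.

\bibitem{NY} K. Noba and K. Yamazaki, On stochastic control under Poissonian intervention: optimality of a barrier strategy in a general L\'evy model. arXiv:2210.00501.

\bibitem{PYB} J.-L. P\'erez, K. Yamazaki and A. Bensoussan, Optimal periodic replenishment policies for spectrally positive L\'evy demand processes. \emph{SIAM J. Control Optim.} 58 (2020), 3428--3456.

\bibitem{Rao} U. S. Rao, Properties of the periodic review $(R,T)$ inventory control policy for stationary, stochastic demand. \emph{Manuf. Serv. Oper. Manag.} 5 (2003), 37--53.

\bibitem{RT} C. Reisinger and J. Tam, Markov decision processes with observation costs: framework and computation with a penalty scheme. arXiv:2201.07908.

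\bibitem{RS} R. O. Roundy and G. Samorodnitsky, Optimal and near-optimal $(s,S)$ inventory policies for L\'evy demand processes. \emph{RAIRO Oper. Res.} 35 (2001), 37--70.

\bibitem{Scarf} H. Scarf, The optimality of $(S,s)$ policies in the dynamic inventory problem. In \emph{Mathematical Methods in the Social Sciences, 1959}, Stanford Univ. Press, 1960, 196--202.

\bibitem{Surya} B. A. Surya, An approach for solving perpetual optimal stopping problems driven by L\'evy processes. \emph{Stochastics} 79 (2007), 337--361.

\bibitem{VPRT} A. Visentin, S. Prestwich, R. Rossi and S. A. Tarim, Computing optimal $(R,s,S)$ policy parameters by a hybrid of branch-and-bound and stochastic dynamic programming. arXiv:2012.14167.

\bibitem{Y} K. Yamazaki, Inventory control for spectrally positive L\'evy demand processes. \emph{Math. Oper. Res.} 42 (2017), 212--237.

\bibitem{ZF} Y.-S. Zheng and A. Federgruen, Finding optimal $(s,S)$ policies is about as simple as evaluating a single policy. \emph{Oper. Res.} 39 (1991), 654--665.

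\end{thebibliography}

\end{document}
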